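\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newenvironment{proof}{\medskip\par\noindent{\bf Proof.}}{\hfill $\Box$\medskip\par}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\begin{document}
\title{A short proof of the multi-level Gevrey theorem for singularly perturbed linear partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
{\small \begin{center}
{\bf Abstract}
\end{center}

A theorem of Lastra and Malek describes the sectorial solutions of certain singularly perturbed linear Cauchy problems by Gevrey expansions of two orders in the perturbation parameter. We give a short, self-contained proof. In the Borel plane the solution is a geometric series in a single Banach space, and the formal solution is the Laplace transform of its Taylor series in the parameter. A Cauchy integral then separates the two levels. We also show that a condition on the orders of the derivatives, which the original proof uses but does not state, cannot be omitted.
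}
\bigskip

\section{Introduction}

This note concerns the equations
\begin{equation}\label{eq}
P(t^{k+1}\partial_t,\epsilon)\,\partial_z^SX(t,z,\epsilon)=\sum_{(s,\kappa_0,\kappa_1)\in\mathcal{S}}b_{s\kappa_0\kappa_1}(z,\epsilon)\,t^s\partial_t^{\kappa_0}\partial_z^{\kappa_1}X(t,z,\epsilon),
\end{equation}
where $P(\xi,\epsilon)=(\epsilon^{r_2}\xi^{s_2}+a_2)(\epsilon^{r_1}\xi^{s_1}+a_1)$, with Cauchy data
\begin{equation}\label{data}
(\partial_z^jX)(t,0,\epsilon)=\phi_{i,j}(t,\epsilon),\qquad 0\le j\le S-1.
\end{equation}
Here $k\ge2$ and $S,r_1,r_2,s_1,s_2\ge1$ are integers, $a_1,a_2\in\C^\star$, and $\mathcal{S}\subseteq\N^3$ is finite. The data are Laplace transforms, and $\epsilon$ runs over a sector $\mathcal{E}_i$ of a covering of a punctured disc. We put
$$\hat r_1=\frac{r_2}{s_2},\qquad \hat r_2=\frac{r_1}{s_1},\qquad r=\frac{\hat r_1}{k},\qquad\mbox{and suppose that }\ \hat r_1>\hat r_2.$$

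A. Lastra and S. Malek \cite[Theorem 3]{lm} obtained solutions $X_i$ of (\ref{eq}), (\ref{data}) and a formal solution $\hat X$ in powers of $\epsilon$ such that
$$X_i=a+X_i^1+X_i^2,\qquad \hat X=a+\hat X^1+\hat X^2,$$
where $a$ converges and $\hat X^j$ is the $\hat r_j$-Gevrey expansion of $X_i^j$. They expand the Borel transform of the solution in powers of $z$, measure each coefficient in a different norm, and compare these norms with the solution of a majorant differential equation. They then estimate $X_{i+1}-X_i$ and apply a Ramis--Sibuya theorem in two levels, which they deduce from the classical one \cite{hs}. An abridged account is \cite{lm2}. The same scheme is followed by Lastra, Malek and J. Sanz \cite{lms} for strongly regular sequences, and the two-level Ramis--Sibuya theorem is applied to nonlinear problems in \cite{lm3}. We know of no other proof. For summability in the parameter for other classes of equations, see \cite{bm,cms,km}.

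Our aim is to prove this result, Theorem~\ref{main} below, from elementary complex analysis. We use the Borel variable $u$ dual to $t$, in place of the variable $\tau=\epsilon^ru$ of \cite{lm}. The transformed equation is then holomorphic at $\epsilon=0$, and two observations do the work.

First, for a weight containing the factor $\exp(\lambda|z|(1+|u|^k))$, one integration in $z$ compensates one factor $u^k$ and gains $1/\lambda$. So a geometric series solves the transformed equation. This replaces the scale of norms, the recursion and the majorant equation.

Second, for fixed $u$ and small $\epsilon$ the solutions in the Borel plane do not depend on $i$, so they have a convergent Taylor series in $\epsilon$. The bound for its remainder stays true outside the disc of convergence, and it can be integrated in $u$. This gives $\hat X$ and the Gevrey estimates with no study of $X_{i+1}-X_i$ and no Ramis--Sibuya theorem.

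These two steps already yield the conclusion of \cite[Theorem 3]{lm} as it is worded. The proof in \cite{lm} shows more, namely which differences $X_{i+1}-X_i$ are carried by each level. We recover this too, in Section~\ref{seclevels}.

One hypothesis has to be made explicit: we require $\kappa_0+\kappa_1\le S$. This inequality is not listed in \cite{lm}, but the proof there needs a stronger one, and the theorem is false without it (Proposition~\ref{counter}). On the other hand, several restrictions of \cite{lm} are dropped. All references to \cite{lm} are to its arXiv text.

Several tools are borrowed. The geometric setting, the form of the Laplace transform and the path deformation in Lemma~\ref{flat} come from \cite{lm}, which takes the rewriting of $t^s\partial_t^{\kappa_0}$ from \cite{ty}. Producing a contraction by an exponential weight is Bielecki's method \cite{bi}. Integrating a Taylor remainder against the Laplace kernel is the idea of Watson's lemma, applied here to the parameter. Lemma~\ref{heine} is the classical Cauchy--Heine construction (see \cite{ba,hs}).

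The paper is arranged as follows. Section~\ref{secspace} introduces the domains and the Banach space. Section~\ref{secaux} solves the problem in the Borel plane, and Section~\ref{secsol} constructs the functions $X_i$. Section~\ref{secformal} contains the main theorem and the counterexample.

\section{A Banach space of functions with exponential growth}\label{secspace}

All sectors and half-lines have their vertex at $0$, and $D(0,\rho)$ is the open disc of radius $\rho$. We fix a good covering, numbered counterclockwise:
$$\mathcal{E}_i=\{0<|\epsilon|<\epsilon_0,\ \theta_i^-<\arg\epsilon<\theta_i^+\},\qquad \theta_i^-<\theta_{i+1}^-<\theta_i^+<\theta_{i+1}^+,\qquad 0\le i\le\nu-1,$$
with openings less than $2\pi$ and $\theta_\nu^\pm=\theta_0^\pm+2\pi$. The index $\nu$ is otherwise identified with $0$. Let $Z_i$ be the overlap $\theta_{i+1}^-<\arg\epsilon<\theta_i^+$ of $\mathcal{E}_i$ and $\mathcal{E}_{i+1}$. Functions on the $\mathcal{E}_i$ which agree on every $Z_i$ define one function on the punctured disc. We also fix a determination of $\epsilon^r$ on each $\mathcal{E}_i$, and a bounded open sector $\mathcal{T}$.

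Regard $P(ku^k,\epsilon)$ as a polynomial in $\tau=\epsilon^ru$. The roots of its first factor, $(k\tau^k)^{s_2}+a_2$, are called \emph{fixed}. Those of the second factor are called \emph{movable}. They have modulus $2\rho(|\epsilon|)$, where
$$\rho(x)=\tfrac12\,|a_1|^{1/(ks_1)}k^{-1/k}\,x^{(\hat r_1-\hat r_2)/k}.$$

\noindent\textbf{Assumption (G):} We are given $\rho_0>0$, $\eta\in(0,\frac\pi2)$, $\omega\in(0,\frac{\pi}{2k})$ and, for each $i$, an open unbounded sector $S_{d_i}$ and a finite union $\Lambda_i$ of closed unbounded sectors disjoint from $S_{d_i}$, such that:
\begin{enumerate}
\item[(G.1)] The fixed roots have modulus greater than $2\rho_0$, and make an angle at least $\eta$ with every point of $S_{d_i}$.
\item[(G.2)] For $\epsilon\in\mathcal{E}_i$, the movable roots make an angle at least $\eta$ with every point outside $\Lambda_i$.
\item[(G.3)] For $t\in\mathcal{T}$ and $\epsilon\in\mathcal{E}_i$, the sector $\epsilon^{-r}S_{d_i}$ contains a half-line whose angle with $t$ is less than $\omega$. We call such a half-line \emph{admissible} for $(i,t,\epsilon)$.
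\end{enumerate}

These conditions hold in the setting of \cite{lm}. The first two follow from Assumptions (A) and (B) there, $\Lambda_i$ being the union of the sectors $|\arg\tau-d_{\mathcal{E}_i,j}|\le\delta_2$. The third follows from item 3 in the definition of a family associated to a good covering. As in \cite{lm}, we consider
$$\Omega_i(\epsilon)=\big(S_{d_i}\cup D(0,\rho_0)\big)\setminus\{\tau\in\Lambda_i:|\tau|\ge\rho(|\epsilon|)\},$$
and we pass to the variable $u$ by putting
$$U_i(\epsilon)=\epsilon^{-r}\Omega_i(\epsilon),\qquad \mathcal{U}_i=\{(u,\epsilon):\epsilon\in\mathcal{E}_i,\ u\in U_i(\epsilon)\}.$$
The set $\mathcal{U}_i$ is open. Each $U_i(\epsilon)$ is star-shaped about $0$ and contains $\epsilon^{-r}S_{d_i}$.

\begin{lemma}\label{geom}
There is $c_0>0$ such that, for all $i$ and $\epsilon\in\mathcal{E}_i$, the set $U_i(\epsilon)$ contains the disc $|u|\le c_0|\epsilon|^{-\hat r_2/k}$, and $|P(ku^k,\epsilon)|\ge c_0$ on $U_i(\epsilon)$.
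\end{lemma}
\begin{proof}
The set $\Omega_i(\epsilon)$ contains the open disc of radius $\min(\rho_0,\rho(|\epsilon|))$, and $\rho$ is bounded on $(0,\epsilon_0)$. This gives the first claim. Each factor of $P$ has the form $a_j(1-\zeta)$ with $\zeta=(\tau/\tau_0)^{ks_j}$, where $\tau_0$ is one of its roots. For $\tau\in\Omega_i(\epsilon)$, conditions (G.1) and (G.2) give $|\zeta|\le1/2$ or $\eta\le|\arg\zeta|\le\pi$. Hence $|1-\zeta|\ge\min(1/2,\sin\eta)$.
\end{proof}

\begin{defin}
Let $R>0$ and $\sigma,\lambda\ge1$. We write $F_i$ for the Banach space of functions $v(u,z,\epsilon)$, holomorphic for $(u,\epsilon)\in\mathcal{U}_i$ and $|z|<R$, which satisfy
$$|v(u,z,\epsilon)|\le B\,\mu(u,z),\qquad \mu(u,z)=|u|\exp\big((\sigma+\lambda|z|)(1+|u|^k)\big),$$
for some constant $B$. The norm $\|v\|$ is the least such $B$.
\end{defin}

We need two operators: the primitive $\partial_z^{-1}$ vanishing at $z=0$, and
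$$(Jv)(u,z,\epsilon)=\frac{u}{\Gamma(1/k)}\int_0^1(1-y)^{\frac1k-1}\,v(uy^{1/k},z,\epsilon)\,\frac{dy}{y}.$$

\begin{lemma}\label{ops}
On $F_i$, the operators $\partial_z^{-1}$ and $u^k\partial_z^{-1}$ have norm at most $1/\lambda$, and $J$ has norm at most $k$.
\end{lemma}
\begin{proof}
The first claim follows from
$$\int_0^{|z|}\mu(u,x)\,dx\le\frac{\mu(u,z)}{\lambda(1+|u|^k)}.$$
Since $\sigma\ge1$, we have $\mu(uy^{1/k},z)\le y^{1/k}e^{-(1-y)|u|^k}\mu(u,z)$ for $0<y<1$. So $Jv$ is holomorphic, and
$$|Jv|\le\|v\|\,\mu(u,z)\,\frac{|u|}{\Gamma(1/k)}\int_0^1y^{\frac1k-1}\cdot\Big[(1-y)^{\frac1k-1}e^{-(1-y)|u|^k}\Big]dy.$$
The first factor of the integrand decreases with $y$ and the second increases. By Chebyshev's integral inequality, the integral is at most the product of their integrals, hence at most $k\,\Gamma(1/k)/|u|$.
\end{proof}

The same computation shows that $|v|\le B|u|e^{\sigma|u|^k}$ implies $|Jv|\le kB|u|e^{\sigma|u|^k}$, for any $\sigma\ge1$.

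\section{An auxiliary Cauchy problem in the Borel plane}\label{secaux}

We now state the hypotheses on the equation and on the Borel transforms of the data.

\medskip
\noindent\textbf{Assumption (E):} For every $(s,\kappa_0,\kappa_1)\in\mathcal{S}$, the function $b_{s\kappa_0\kappa_1}$ is holomorphic and bounded on $D(0,R)\times D(0,\epsilon_0)$, and
$$s\ge\kappa_0(k+1),\qquad \kappa_1<S,\qquad \kappa_0+\kappa_1\le S.$$

\noindent\textbf{Assumption (I):} For all $i$ and $0\le j\le S-1$, the function $w_{i,j}$ is holomorphic on $\mathcal{U}_i$, with $|w_{i,j}(u,\epsilon)|\le M_0|u|e^{\sigma_0|u|^k}$ for some $M_0,\sigma_0>0$. Moreover, $w_{i,j}=w_{i+1,j}$ for $\epsilon\in Z_i$ and $u\in U_i(\epsilon)\cap U_{i+1}(\epsilon)$.

\medskip
\noindent\textbf{Remark:} The data $W_{i,j}$ of \cite[Section 5]{lm} give such functions, through $w_{i,j}(u,\epsilon)=W_{i,j}(\epsilon^ru,\epsilon)$. On an overlap where the determinations of $\epsilon^r$ differ, the matching condition c) of \cite{lm} has to be read in the variable $u$, as we do. Otherwise, for $r\notin\N$, it would allow $W_{i,j}=\tau$, and the resulting datum $\Gamma(1/k)\epsilon^rt$ has no expansion in integer powers of $\epsilon$. Likewise $r_1\ge1$ is implicit in \cite[Theorem 3]{lm}, where Gevrey orders are positive.
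\medskip

Put $\Theta=t^{k+1}\partial_t$. The operator identities
$$t^{(\kappa+1)(k+1)}\partial_t^{\kappa+1}=\big(\Theta-\kappa(k+1)t^k\big)\,t^{\kappa(k+1)}\partial_t^\kappa,\qquad \Theta\,t^\ell=t^\ell\Theta+\ell\, t^{\ell+k}$$
show by induction that, for $s\ge\kappa_0(k+1)$, the operator $t^s\partial_t^{\kappa_0}$ is a linear combination of the $t^\ell\Theta^p$ with $\ell\ge0$ and $p\le\kappa_0$. Thus (\ref{eq}) reads
\begin{equation}\label{eq2}
P(\Theta,\epsilon)\,\partial_z^SX=\sum_{\ell,p,q}c_{\ell pq}(z,\epsilon)\,t^\ell\Theta^p\partial_z^qX,
\end{equation}
where the sum is finite, $q<S$, $p+q\le S$, and the $c_{\ell pq}$ are holomorphic and bounded. Replacing $\Theta$ by $ku^k$ and $t$ by $J$, we arrive at the problem
\begin{equation}\label{aux}
\partial_z^Sw=Qw,\qquad (\partial_z^jw)(u,0,\epsilon)=w_{i,j}(u,\epsilon),\quad 0\le j\le S-1,
\end{equation}
where
$$Qw=\frac{1}{P(ku^k,\epsilon)}\sum_{\ell,p,q}c_{\ell pq}(z,\epsilon)\,J^\ell\big((ku^k)^p\partial_z^qw\big).$$

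\begin{prop}\label{borel}
Under Assumptions (G), (E) and (I), problem (\ref{aux}) has a solution $w_i$, holomorphic for $(u,\epsilon)\in\mathcal{U}_i$ and $|z|<R$, such that
\begin{equation}\label{growth}
|w_i(u,z,\epsilon)|\le M|u|e^{K|u|^k}
\end{equation}
for some $M,K>0$. Moreover, $w_i=w_{i+1}$ for $\epsilon\in Z_i$ and $u\in U_i(\epsilon)\cap U_{i+1}(\epsilon)$.
\end{prop}
\begin{proof}
Take $\sigma=\sigma_0+1$ and $g_i=\sum_{j<S}w_{i,j}z^j/j!$. All the functions $u^{kp}\partial_z^qg_i$ belong to $F_i$, and so does $Qg_i$, by Lemmas~\ref{geom} and~\ref{ops}. The function $g_i+\partial_z^{-S}v$ solves (\ref{aux}) if $v=Qg_i+Q\partial_z^{-S}v$. Now
$$u^{kp}\partial_z^q\partial_z^{-S}=(u^k\partial_z^{-1})^p(\partial_z^{-1})^{S-p-q}$$
is a product of $S-q\ge1$ operators of norm at most $1/\lambda$. The same lemmas therefore give $\|Q\partial_z^{-S}\|\le C/\lambda$, with $C$ independent of $\lambda$. Fix $\lambda>C$. Then
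$$w_i=g_i+\partial_z^{-S}\sum_{n\ge0}(Q\partial_z^{-S})^nQg_i$$
belongs to $F_i$ and solves (\ref{aux}). This gives (\ref{growth}) with $K=\sigma+\lambda R$.

The value of each term of the series at $(u,z,\epsilon)$ is computed from the restrictions of the $w_{i,j}(\cdot,\epsilon)$ to the segment $[0,u]$, by a formula which does not depend on $i$. Since $U_i(\epsilon)\cap U_{i+1}(\epsilon)$ is star-shaped, the last claim follows from Assumption (I).
\end{proof}

\section{Analytic solutions of the main Cauchy problem}\label{secsol}

Choose $h>0$ with $h^{-k}\cos(k\omega)\ge K+2$, and put $\mathcal{T}_h=\mathcal{T}\cap D(0,h)$. Then
\begin{equation}\label{kernel}
|e^{-(u/t)^k}|\le e^{-(K+2)|u|^k}\qquad\mbox{for }t\in\mathcal{T}_h,\ |\arg(u/t)|<\omega.
\end{equation}
For $t\in\mathcal{T}_h$ and $\epsilon\in\mathcal{E}_i$, we consider the Laplace transform
$$(\mathcal{L}v)(t,\epsilon)=k\int_Lv(u,\epsilon)\,e^{-(u/t)^k}\,\frac{du}{u}$$
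along a half-line $L$ admissible for $(i,t,\epsilon)$. The variable $z$, when present, is a holomorphic parameter.

\begin{lemma}\label{laplace}
Let $v$ be holomorphic on $\mathcal{U}_i$, with $|v|\le B|u|e^{(K+1)|u|^k}$. Then $\mathcal{L}v$ does not depend on $L$, is holomorphic on $\mathcal{T}_h\times\mathcal{E}_i$, and satisfies
$$|\mathcal{L}v|\le\Gamma(1/k)B,\qquad \Theta\mathcal{L}v=\mathcal{L}(ku^kv),\qquad t\,\mathcal{L}v=\mathcal{L}(Jv).$$
\end{lemma}
\begin{proof}
By (\ref{kernel}), $|\mathcal{L}v|\le kB\int_0^\infty e^{-x^k}dx=\Gamma(1/k)B$. The opening of $S_{d_i}$ is less than $\pi$ by (G.1), so the admissible half-lines fill a sector, and Cauchy's theorem gives the independence of $L$. A half-line stays admissible when $(t,\epsilon)$ moves slightly. This gives holomorphy, and differentiation under the integral gives the first identity.

For the second, let $\gamma$ be the direction of $L$, and put $\zeta=(e^{\sqrt{-1}\gamma}/t)^k$ and $v^*(x)=v(x^{1/k}e^{\sqrt{-1}\gamma},\epsilon)/x$. Then $\mathcal{L}v=\int_0^\infty v^*(x)e^{-\zeta x}dx$, and $(Jv)^*$ is the convolution of $v^*$ with $e^{\sqrt{-1}\gamma}x^{1/k-1}/\Gamma(1/k)$. The ordinary Laplace transform of this last function is $e^{\sqrt{-1}\gamma}\zeta^{-1/k}=t$, and Fubini's theorem concludes the proof.
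\end{proof}

The Cauchy data in (\ref{data}) are by definition $\phi_{i,j}=\mathcal{L}w_{i,j}$. Let $\mathbb{E}$ be the Banach space of bounded holomorphic functions on $\mathcal{T}_h\times D(0,R)$, with the supremum norm.

\begin{theo}\label{exist}
Under Assumptions (G), (E) and (I), the function $X_i=\mathcal{L}w_i$ is a bounded holomorphic solution of (\ref{eq}), (\ref{data}) on $\mathcal{T}_h\times D(0,R)\times\mathcal{E}_i$. In particular, it defines a holomorphic map $\mathcal{E}_i\to\mathbb{E}$.
\end{theo}
\begin{proof}
By (\ref{growth}) and Lemma~\ref{laplace}, $X_i$ is bounded and holomorphic. By Cauchy's estimates in $z$ and the observation after Lemma~\ref{ops}, every function $J^\ell(u^{kp}\partial_z^qw_i)$ satisfies the hypothesis of Lemma~\ref{laplace}, locally uniformly in $z$. Multiplying the equation in (\ref{aux}) by $P(ku^k,\epsilon)$ and applying $\mathcal{L}$, we obtain (\ref{eq2}). The initial conditions become (\ref{data}).
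\end{proof}

These are the solutions constructed in \cite[Theorem 2]{lm}. Indeed, the substitution $\tau=\epsilon^ru$ turns the auxiliary problem of \cite{lm} into (\ref{aux}), which has only one solution in powers of $z$ because $q<S$.

\section{Formal series solutions in the complex parameter and Gevrey expansions in two levels}\label{secformal}

\subsection{The common formal solution}

\begin{defin}
Let $\alpha>0$. A series $\sum f_n\epsilon^n\in\mathbb{E}[[\epsilon]]$ is the $\alpha$-Gevrey expansion of a holomorphic map $f:\mathcal{E}_i\to\mathbb{E}$ if, on each closed proper subsector of $\mathcal{E}_i$, there are $C,A>0$ with
$$\Big\|f(\epsilon)-\sum_{n<N}f_n\epsilon^n\Big\|_{\mathbb{E}}\le CA^NN!^{1/\alpha}|\epsilon|^N,\qquad N\ge1.$$
\end{defin}

The factorials will come from the inequality $y^N\le N!\,e^y$, which for $y=c\alpha x^\alpha$ reads
\begin{equation}\label{fact}
x^N\le(c\alpha)^{-N/\alpha}N!^{1/\alpha}e^{cx^\alpha},\qquad x,c,\alpha>0.
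\end{equation}
In the next lemma, the point $\epsilon$ may lie outside the disc.

\begin{lemma}\label{taylor}
Let $f$ be a function on $D(0,\varrho)\cup\{\epsilon\}$ with $|f|\le B$, holomorphic on the disc, with Taylor coefficients $f_n$ at $0$. Then, for all $N\ge0$,
$$|f_N|\le B\varrho^{-N},\qquad \Big|f(\epsilon)-\sum_{n<N}f_n\epsilon^n\Big|\le(N+1)B\varrho^{-N}|\epsilon|^N.$$
\end{lemma}
\begin{proof}
The first bound is Cauchy's. If $|\epsilon|\ge\varrho$, each of the $N+1$ terms of the remainder is at most $B\varrho^{-N}|\epsilon|^N$. On the disc, the remainder is bounded by $(N+1)B$ and vanishes to order $N$ at $0$, so Schwarz's lemma applies.
\end{proof}

\begin{theo}\label{gevrey}
Under Assumptions (G), (E) and (I), there is a formal solution $\hat X=\sum_{n\ge0}H_n\epsilon^n/n!\in\mathbb{E}[[\epsilon]]$ of (\ref{eq}) which is the $\hat r_2$-Gevrey expansion of every $X_i$. The estimates hold uniformly on the whole of $\mathcal{E}_i$.
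\end{theo}
\begin{proof}
For $u\in\C$ put
$$\varrho(u)=c_1(1+|u|^k)^{-1/\hat r_2},\qquad c_1=\min(\epsilon_0,c_0^{k/\hat r_2}).$$
By Lemma~\ref{geom}, $u\in U_i(\epsilon)$ whenever $\epsilon\in\mathcal{E}_i$ and $|\epsilon|<\varrho(u)$. By Proposition~\ref{borel}, the functions $w_i(u,z,\cdot)$ therefore define one holomorphic function on $0<|\epsilon|<\varrho(u)$, bounded by $M|u|e^{K|u|^k}$. Its singularity at $\epsilon=0$ is removable. Let $\psi_n(u,z)$ be its Taylor coefficients. By Cauchy's formula they are holomorphic on $\C\times D(0,R)$.

Apply Lemma~\ref{taylor} with $\varrho=\varrho(u)$ and $B=M|u|e^{K|u|^k}$, and bound $\varrho(u)^{-N}$ by (\ref{fact}) with $x=(1+|u|^k)^{1/\hat r_2}$, $\alpha=\hat r_2$ and $c=1$. We get constants $C,A$ such that
\begin{align*}
|\psi_N(u,z)|&\le CA^NN!^{1/\hat r_2}\,|u|e^{(K+1)|u|^k},&&u\in\C,\\
\Big|w_i(u,z,\epsilon)-\sum_{n<N}\psi_n(u,z)\epsilon^n\Big|&\le CA^NN!^{1/\hat r_2}|\epsilon|^N\,|u|e^{(K+1)|u|^k},&&(u,\epsilon)\in\mathcal{U}_i.
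\end{align*}
Put $H_n=n!\,\mathcal{L}\psi_n$. As $\psi_n$ is entire in $u$, the first bound and (\ref{kernel}) allow us to turn the half-line of integration to $\R_+t$. So $H_n$ depends neither on $i$ nor on $\epsilon$, and it belongs to $\mathbb{E}$. The second bound and Lemma~\ref{laplace} give
\begin{equation}\label{rem}
\Big\|X_i(\epsilon)-\sum_{n<N}H_n\frac{\epsilon^n}{n!}\Big\|_{\mathbb{E}}\le\Gamma(1/k)\,CA^NN!^{1/\hat r_2}|\epsilon|^N,\qquad \epsilon\in\mathcal{E}_i.
\end{equation}

Finally, write (\ref{eq}) as $\mathcal{P}X=0$. Since $\mathcal{P}X_i=0$, the bound (\ref{rem}) and Cauchy's estimates in $(t,z)$ show that $\mathcal{P}\big(\sum_{n<N}H_n\epsilon^n/n!\big)=O(|\epsilon|^N)$ on $\mathcal{E}_i$, at each point $(t,z)$. This function is holomorphic at $\epsilon=0$, so its first $N$ Taylor coefficients vanish. They are also the first $N$ coefficients of $\mathcal{P}\hat X$. As $N$ is arbitrary, $\mathcal{P}\hat X=0$.
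\end{proof}

\noindent\textbf{Remark:} The conclusion of \cite[Theorem 3]{lm}, as worded, follows at once with $a=0$, $X_i^1=0$ and $X_i^2=X_i$. The next subsection serves only to obtain the finer splitting, in which the fixed roots are responsible for the level $\hat r_1$.

\subsection{Separation of the two levels}\label{seclevels}

We say that $i$ is \emph{of the first kind} if, for all $t\in\mathcal{T}$ and $\epsilon\in Z_i$, there are half-lines $L_i$ and $L_{i+1}$, admissible for $(i,t,\epsilon)$ and $(i+1,t,\epsilon)$ respectively, such that the closed acute sector between them meets $\epsilon^{-r}\Lambda_i\cap\epsilon^{-r}\Lambda_{i+1}$ only at $0$. This is the case when no direction attached to the movable roots lies between the two paths of integration. Let $I_1$ be any set of indices of the first kind, for instance all of them, and let $I_2$ be its complement.

\begin{lemma}\label{flat}
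There are $C,c>0$ such that $\|X_{i+1}(\epsilon)-X_i(\epsilon)\|_{\mathbb{E}}\le C\exp(-c|\epsilon|^{-\hat r_j})$ for $j=1,2$, $i\in I_j$ and $\epsilon\in Z_i$.
\end{lemma}
\begin{proof}
If $j=1$, take $L_i,L_{i+1}$ as above and $x=\frac12\rho_0|\epsilon|^{-\hat r_1/k}$. If $j=2$, take any admissible half-lines and $x=c_0|\epsilon|^{-\hat r_2/k}$. In both cases, the closed sector of radius $x$ between the half-lines lies in $U_i(\epsilon)\cup U_{i+1}(\epsilon)$, where $w_i$ and $w_{i+1}$ define one holomorphic function. By Cauchy's theorem, $X_{i+1}-X_i$ is an integral over the parts $|u|\ge x$ of the two half-lines and the arc of radius $x$ joining them. By (\ref{growth}) and (\ref{kernel}), its modulus is at most
$$kM\Big(2\int_x^\infty e^{-2y^k}dy+\pi xe^{-2x^k}\Big)\le Ce^{-x^k}.$$
\end{proof}

This is the estimate of \cite[Theorem 2]{lm}. We use it only for $j=1$.

\begin{lemma}\label{heine}
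Let $\Delta:Z_l\to\mathbb{E}$ be holomorphic, with $\|\Delta(\epsilon)\|_{\mathbb{E}}\le C\exp(-c|\epsilon|^{-\alpha})$ for some $C,c,\alpha>0$. There are holomorphic maps $\Psi_i:\mathcal{E}_i\to\mathbb{E}$, with a common $\alpha$-Gevrey expansion, such that $\Psi_{l+1}-\Psi_l=\Delta$ on $Z_l$ and $\Psi_{i+1}=\Psi_i$ on $Z_i$ for $i\ne l$.
\end{lemma}
\begin{proof}
After renumbering, $l=\nu-1$, and the directions of $Z_l$ are $\theta_0^-<\theta<\theta_{\nu-1}^+-2\pi$. Fix $\xi_0$ of modulus $\epsilon_0$ in one of these directions. For any such $\theta$ and $0<\epsilon_1<\epsilon_0$, let $\gamma$ be the path from $0$ to $\xi_0$ through $Z_l$ formed by the segment $[0,\epsilon_1e^{\sqrt{-1}\theta}]$, an arc of the circle $|\xi|=\epsilon_1$ and a radial segment. Put
\begin{equation}\label{ch}
\Psi(\epsilon)=\frac{1}{2\pi\sqrt{-1}}\int_\gamma\frac{\Delta(\xi)}{\xi-\epsilon}\,d\xi,\qquad 0<|\epsilon|<\epsilon_1,\quad\theta<\arg\epsilon<\theta+2\pi.
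\end{equation}
By Cauchy's theorem, these functions continue one another as $\theta$ and $\epsilon_1$ vary. They define $\Psi$ for $0<|\epsilon|<\epsilon_0$, $\theta_0^-<\arg\epsilon<\theta_{\nu-1}^+$, on the Riemann surface of the logarithm. Let $\Psi_i$ be its restriction to $\mathcal{E}_i$. Then $\Psi_{i+1}=\Psi_i$ on $Z_i$ for $i\ne l$, and Cauchy's formula gives $\Psi_0-\Psi_{\nu-1}=\Delta$ on $Z_l$.

Insert in (\ref{ch}) the identity
$$\frac{1}{\xi-\epsilon}=\sum_{n<N}\frac{\epsilon^n}{\xi^{n+1}}+\frac{\epsilon^N}{\xi^N(\xi-\epsilon)}.$$
The integrals $\int_\gamma\Delta(\xi)\xi^{-n-1}d\xi$ do not depend on $\gamma$. On a closed proper subsector of the sector in (\ref{ch}) we have $|\xi-\epsilon|\ge c'|\xi|$ for $\xi\in\gamma$, with $c'>0$. There the remainder is at most a constant times $|\epsilon|^N\sup_{x>0}x^{N+1}e^{-cx^\alpha}$, and (\ref{fact}) gives the Gevrey bound. Every closed proper subsector of $\mathcal{E}_i$ is covered by finitely many such subsectors.
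\end{proof}

We can now state the theorem of Lastra and Malek, together with the property that distinguishes its two levels.

\begin{theo}\label{main}
Under Assumptions (G), (E) and (I), equation (\ref{eq}) has a formal solution $\hat X=\sum_{n\ge0}H_n\epsilon^n/n!\in\mathbb{E}[[\epsilon]]$, and there are decompositions
$$\hat X=a+\hat X^1+\hat X^2,\qquad X_i=a+X_i^1+X_i^2,\quad 0\le i\le\nu-1,$$
with $a\in\mathbb{E}\{\epsilon\}$ and $\hat X^1,\hat X^2\in\mathbb{E}[[\epsilon]]$, such that for $j=1,2$:
\begin{enumerate}
\item $X_i^j:\mathcal{E}_i\to\mathbb{E}$ is holomorphic and has $\hat X^j$ as its $\hat r_j$-Gevrey expansion;
\item $X_{i+1}^j=X_i^j$ on $Z_i$ whenever $i\notin I_j$.
\end{enumerate}
\end{theo}
\begin{proof}
Take $\hat X$ from Theorem~\ref{gevrey}. For each $l\in I_1$, Lemma~\ref{flat} allows us to apply Lemma~\ref{heine} to $X_{l+1}-X_l$ with $\alpha=\hat r_1$. Let $X_i^1$ be the sum over $l\in I_1$ of the resulting functions, and $\hat X^1$ the sum of their expansions. On $Z_i$, the difference $X_{i+1}^1-X_i^1$ equals $X_{i+1}-X_i$ if $i\in I_1$, and vanishes otherwise. Put
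$$a=0,\qquad X_i^2=X_i-X_i^1,\qquad \hat X^2=\hat X-\hat X^1.$$
Property 2 follows. Since $\hat r_1>\hat r_2$, an $\hat r_1$-Gevrey expansion is also an $\hat r_2$-Gevrey expansion, so Theorem~\ref{gevrey} gives property 1 for $j=2$.
\end{proof}

\noindent\textbf{Remark:} Given $I_1$, properties 1 and 2 determine the $X_i^j$ up to convergent series. Indeed, the differences between two choices agree on all the overlaps and are bounded near $0$. The decomposition built in \cite{lm} has both properties, so it is the one above, up to moving convergent terms into $a$. Property 2 is what the discussion of multisummability in \cite[Section 6.1]{lm} relies on.

\subsection{The condition on the orders of the derivatives}

Assumption (D) of \cite{lm} asks, for a fixed real number $b>1$, that $1\le\kappa_0<S$, $\kappa_1<S$, $s=\kappa_0(k+1)+\delta$ with $\delta\ge k$, and
$$m:=\lfloor b(\delta/k+\kappa_0)\rfloor+1<S.$$
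The coefficients are also required to vanish at $z=0$. The only inequality of (E) that does not follow from this list is $\kappa_0+\kappa_1\le S$. However, the majorant equation in the proof of \cite[Proposition 2]{lm} has order $S$ on the left and $\kappa_1+m$ on the right. The convergence argument there needs $\kappa_1+m\le S$, which forces $\kappa_0+\kappa_1\le S-2$. So (E) covers every case reached by that proof. The next result shows that the theorem fails for every triple allowed by (D) and excluded by (E).

\begin{prop}\label{counter}
Let $\mathcal{S}=\{(s,\kappa_0,\kappa_1)\}$, with $s\ge\kappa_0(k+1)$ and $\kappa_1<S<\kappa_0+\kappa_1$. Take $b_{s\kappa_0\kappa_1}=a_1a_2z$, $w_{i,\kappa_1}=u^{\kappa_0}/\Gamma(\kappa_0/k)$, and $w_{i,j}=0$ for $j\ne\kappa_1$. Then, whatever $h,R>0$, no solution of (\ref{eq}), (\ref{data}) has a limit in $\mathbb{E}$ as $\epsilon\to0$ along a half-line.
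\end{prop}
\begin{proof}
The only nonzero datum is $\phi_{i,\kappa_1}=t^{\kappa_0}$. Suppose that $H_0$ is such a limit, and put $G=\partial_z^{\kappa_1}H_0$ and $q=S-\kappa_1$, so that $1\le q<\kappa_0$. Letting $\epsilon\to0$ in (\ref{eq}), (\ref{data}) gives
$$\partial_z^qG=zt^s\partial_t^{\kappa_0}G,\qquad G(t,0)=t^{\kappa_0},\qquad (\partial_z^jG)(t,0)=0\quad(0<j<q).$$
Write $[x]_p=x(x-1)\cdots(x-p+1)$. The Taylor series of $G$ in $z$ must be
$$\sum_{n\ge0}G_n\,t^{\kappa_0+n(s-\kappa_0)}z^{n(q+1)},\qquad G_0=1,\quad \frac{G_{n+1}}{G_n}=\frac{[\kappa_0+n(s-\kappa_0)]_{\kappa_0}}{[(n+1)(q+1)]_q}.$$
The ratio grows like $n^{\kappa_0-q}$, so the series diverges whenever $tz\ne0$. This contradicts the holomorphy of $G$.
\end{proof}

These coefficients and data satisfy the requirements of \cite{lm}. A triple satisfying (D) to which the proposition applies is $(s,\kappa_0,\kappa_1)=(8,2,4)$, with $k=2$, $S=5$ and $1<b<4/3$.

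\end{document}
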